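\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}

\title{Global well-posedness under critical smallness for compressible
non-isothermal nematic liquid crystal flows with vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a theorem of Fujita--Kato type for compressible non-isothermal nematic liquid crystal flows in $\R^3$ with interior and far field vacuum. The strong solution is global whenever $u_0$ and $\nabla d_0$ are small in $\dot H^{1/2}$, or only in $\dot B^{1/2}_{2,\infty}$, and $\theta_0$ is small in weak $L^{3/2}(\rho_0dx)$. The threshold depends only on the physical coefficients and on an upper bound for $\rho_0$. All physical viscosities are allowed, and the mass, the energy and the first order norms of the data may be arbitrarily large. Our general smallness condition is strictly weaker than those of Liu--Zhong, Li--Tao and Xu--Zhong. For finite mass we also obtain faster decay rates and a time-independent bound on $\nabla\rho$. A topological obstruction shows that the exponent $1/2$ cannot be lowered and that small energy alone does not suffice.
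\end{abstract}

\section{Introduction and main results}

A simplified Ericksen--Leslie description of a compressible, heat-conducting nematic fluid (see \cite{DL,FLN}) leads to the system
\begin{equation}\label{sys}
\begin{cases}
\rho_t+\divv(\rho u)=0,\\
\rho(u_t+u\cdot\nabla u)-Lu+\nabla p=-\nabla d\cdot\Delta d,\\
c_v\rho(\theta_t+u\cdot\nabla\theta)+p\divv u-\kappa\Delta\theta=Q(\nabla u)+|\Delta d+|\nabla d|^2d|^2,\\
d_t+u\cdot\nabla d=\Delta d+|\nabla d|^2d,\qquad |d|=1,
\end{cases}
\end{equation}
for the density $\rho$, velocity $u$, temperature $\theta$ and director $d\in\mathbb S^2$. Here
\[
p=R\rho\theta,\qquad L=\mu\Delta+(\mu+\lambda)\nabla\divv,\qquad
Q(\nabla u)=\lambda(\divv u)^2+\frac\mu2|\nabla u+(\nabla u)^{tr}|^2,
\]
and the constant coefficients obey $R,c_v,\kappa,\mu>0$ and $2\mu+3\lambda\ge0$. We fix a unit vector $\mathbf 1$ and study \eqref{sys} in $\R^3$ with
\begin{equation}\label{ic}
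(\rho,u,\theta,d)|_{t=0}=(\rho_0,u_0,\theta_0,d_0),\qquad
(\rho,u,\theta,d)\to(0,0,0,\mathbf 1)\quad\text{as }|x|\to\infty.
\end{equation}

Guo--Xi--Xie \cite{GXX} constructed global smooth solutions of \eqref{sys} near a non-vacuum equilibrium, and Fan--Li--Nakamura \cite{FLN} obtained local strong solutions with vacuum. To describe the global results with vacuum, set
\begin{gather*}
\E_0\triangleq\int\Big(\frac12\rho_0|u_0|^2+c_v\rho_0\theta_0+\frac12|\nabla d_0|^2\Big)dx,\qquad
\ell_0\triangleq\|\rho_0\|_{L^3}+\|\sqrt{\rho_0}u_0\|_{L^2}^2+\|\nabla d_0\|_{L^2}^2,\\
\mathbb D_0\triangleq\|\nabla u_0\|_{L^2}^2+\|\sqrt{\rho_0}\theta_0\|_{L^2}^2+\|\nabla^2d_0\|_{L^2}^2 .
\end{gather*}
Liu and Zhong proved global existence first for $3\mu>\lambda$ and small $\|\rho_0\|_{L^\infty}+\|\nabla d_0\|_{L^3}$ \cite{LZ1}, and then for small energy $\E_0$ \cite{LZ2}. In both papers the threshold depends on other norms of the data. Li and Tao \cite{LT} found a scaling invariant condition when $2\mu>\lambda$. The closest result to ours is that of L.~Xu and Zhong \cite{XZ}, who removed this restriction. For a given value of $\sup\rho_0$, their hypothesis is that $\ell_0\mathbb D_0$ be small. Conditions of this product form for the heat-conducting Navier--Stokes equations are due to Li \cite{Li}, Wen \cite{Wen}, and H.~Xu and Zhong \cite{HXZ}.

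For incompressible fluids much less is needed. By the theorem of Fujita and Kato \cite{FK}, smallness of $u_0$ in $\dot H^{1/2}$ is enough. Inhomogeneous incompressible flows with bounded density were treated in $\dot B^{1/2}_{2,1}$ by Zhang \cite{Zh}, and in $\dot H^{1/2}$ and $\dot B^{1/2}_{2,\infty}$ in \cite{HSWZ,HSWZZ}. For compressible flows in critical spaces we mention Danchin \cite{Da}, near a non-vacuum state, and Wang--Wu--Xu \cite{WWX}, for the pressureless system in $\dot B^{1/2}_{2,1}$. The aim of this paper is to reach the endpoint space $\dot B^{1/2}_{2,\infty}$ for the full system \eqref{sys} with vacuum.

We write $\int f=\int_{\R^3}f\,dx$, $\|\cdot\|_m=\|\cdot\|_{L^m(\R^3)}$, $\dot f=f_t+u\cdot\nabla f$, and
\[
D^{k,m}=\{f\in L^1_{loc}:\nabla^kf\in L^m\},\qquad D^k=D^{k,2},\qquad D_0^1=L^6\cap D^1 .
\]
The data belong to the class used in \cite{XZ}, which contains that of \cite{LZ2}. That is, for some $q\in(3,6]$ and $\bar\rho>0$,
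\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\le\bar\rho,\quad \rho_0\in H^1\cap W^{1,q},\quad \theta_0\ge0,\quad (u_0,\theta_0)\in D_0^1\cap D^2,\\
(\sqrt{\rho_0}u_0,\sqrt{\rho_0}\theta_0)\in L^2,\quad d_0-\mathbf 1\in D_0^1,\quad\nabla d_0\in H^2,\quad |d_0|=1,
\end{gathered}
\end{equation}
and, for some $g_1,g_2\in L^2$,
\begin{equation}\label{comp}
\begin{split}
Lu_0-\nabla(R\rho_0\theta_0)-\nabla d_0\cdot\Delta d_0&=\sqrt{\rho_0}g_1,\\
\kappa\Delta\theta_0+Q(\nabla u_0)+|\Delta d_0+|\nabla d_0|^2d_0|^2&=\sqrt{\rho_0}g_2.
\end{split}
\end{equation}
A solution is called \emph{strong} on $[0,T]$ if
\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];H^1\cap W^{1,q}),\quad \rho_t\in C([0,T];L^2\cap L^q),\\
(u,\theta)\in C([0,T];D_0^1\cap D^2)\cap L^2(0,T;D^{2,q}),\\
(u_t,\theta_t)\in L^2(0,T;D_0^1),\quad(\sqrt\rho u_t,\sqrt\rho\theta_t)\in L^\infty(0,T;L^2),\\
\nabla d\in C([0,T];H^2)\cap L^2(0,T;H^3),\quad d_t\in C([0,T];H^1)\cap L^2(0,T;H^2).
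\end{cases}
\end{equation}

The system is invariant under the scaling
\begin{equation}\label{scal}
(\rho,u,\theta,d)(x,t)\mapsto(\rho,ru,r^2\theta,d)(rx,r^2t),\qquad r>0.
\end{equation}
We measure the data at the length scale $r$ by
\begin{equation}\label{Er}
\E(r)\triangleq\inf_{v,b\in D_0^1}\int\Big[\frac{\rho_0|u_0-v|^2+|\nabla d_0-b|^2}{r}+r\big(|\nabla v|^2+|\nabla b|^2\big)\Big]
+\int\rho_0\min\Big\{\frac{\theta_0}r,\,r\theta_0^2\Big\}.
\end{equation}
The map \eqref{scal} changes $\E(\cdot)$ into $\E(r\,\cdot)$ and $\ell_0$ into $\ell_0/r$. Hence the hypothesis of our main theorem is scaling invariant.

\begin{theorem}\label{thm1}
There is $\varepsilon_0>0$, depending only on $\mu,\lambda,R,c_v,\kappa$ and $\bar\rho$, with the following property. If \eqref{data} and \eqref{comp} hold and
\begin{equation}\label{small}
\sup_{r>0}\,\min\{\E(r),\,\ell_0/r\}\le\varepsilon_0,
\end{equation}
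then \eqref{sys}--\eqref{ic} has a unique global strong solution, and
\begin{equation}\label{unif}
\sup_{t\ge0}\big(\|\rho\|_\infty+\|\nabla u\|_2+\|\nabla\theta\|_{H^1}+\|\nabla d\|_{H^2}\big)
+\int_0^\infty\big(\|\nabla u\|_2^2+\|\nabla\theta\|_2^2+\|\nabla^2d\|_{H^1}^2\big)dt<\infty.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
There is $\varepsilon_1>0$, with the same dependence, such that each of the following conditions implies \eqref{small}:
\begin{gather}
\|u_0\|_{\dot H^{1/2}}^2+\|\nabla d_0\|_{\dot H^{1/2}}^2+\int\rho_0\theta_0^{3/2}\le\varepsilon_1,\label{c1}\\
\|u_0\|_{\dot B^{1/2}_{2,\infty}}^2+\|\nabla d_0\|_{\dot B^{1/2}_{2,\infty}}^2+\sup_{k>0}k^{3/2}\int_{\{\theta_0>k\}}\rho_0\le\varepsilon_1,\label{c2}\\
\min\{\E_0,\ell_0\}\,\mathbb D_0\le\varepsilon_1.\label{c3}
\end{gather}
\end{corollary}

\begin{remark}
Condition \eqref{c3} gives the global existence result of \cite{LZ2} with the explicit energy threshold $\varepsilon_1/\mathbb D_0$. It also gives those of \cite{LT,XZ}, except that we do not track how the threshold depends on $\bar\rho$.
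\end{remark}

\begin{remark}
The improvement is strict. Let $\rho_0\in C_c^\infty$ equal $\bar\rho$ on the unit ball $B_1$, let $0\ne U\in C_c^\infty(B_1;\R^3)$, and take
\[
u_0=\eta\,[U(x)+nU(nx)],\qquad\theta_0=0,\qquad d_0=\mathbf 1.
\]
For a fixed small $\eta>0$, \eqref{comp} and \eqref{c1} hold for all $n\ge1$, however much mass lies outside $B_1$. On the other hand, $\E_0\mathbb D_0$ and $\ell_0\mathbb D_0$ tend to infinity with $n$.
\end{remark}

Let us explain the proof. The arguments in \cite{LZ2,LT,XZ} keep $\rho$ below a fixed multiple of $\bar\rho$, and for this they need $\Delta^{-1}\divv(\rho u)$ to be small in $L^\infty$. Since $\dot H^{3/2}\not\subset L^\infty$, \eqref{c1} gives no such bound even at $t=0$. We therefore let the density become large, and control only the scaling invariant quantity
\[
t^{-1/10}\|(\rho(t)-\bar\rho)_+\|_{15}.
\]
Estimates of Hoff's type \cite{Ho} for $\dot u$ and $\dot\theta$ still close under this weak information (Lemma \ref{ldiff}). They show that, up to a small error, $\|(\rho-\bar\rho)_+\|_{15}$ grows on $[3t/4,t]$ by a factor close to one, while $t^{1/10}$ grows by a fixed factor. So the losses at different scales do not accumulate. The critical norms of the data enter through a truncation of the temperature and a relative energy inequality for the velocity (Lemmas \ref{llow} and \ref{lhigh}). Splitting the data at each scale is in the spirit of Calder\'on \cite{Ca}. Once $\sqrt t\gg\ell_0$, we use the $L^3$ norm of the density as in Li \cite{Li}, together with the commutator argument of Desjardins \cite{De}.

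Our second result concerns large times.

\begin{theorem}\label{thm2}
In Theorem \ref{thm1}, assume also $\rho_0\in L^1$. Then
\begin{equation}\label{grad}
\sup_{t\ge0}\|\nabla\rho\|_{L^2\cap L^q}+\int_0^\infty\|\nabla u\|_\infty dt<\infty,
\end{equation}
and there is a constant $C$, depending on the solution, such that for $t\ge1$
\begin{equation}\label{decay}
\begin{gathered}
\|\nabla^2d\|_2\le Ct^{-1/2},\qquad \|\sqrt\rho u\|_2+\|\nabla u\|_2\le Ct^{-3/4},\qquad\|\nabla^3d\|_2+\|\nabla d_t\|_2\le Ct^{-1},\\
\|\sqrt\rho\theta\|_2+\|\nabla\theta\|_{H^1}+\|\nabla^2u\|_2\le Ct^{-5/4},\qquad\|\sqrt\rho\dot u\|_2+\|\sqrt\rho\dot\theta\|_2\le Ct^{-3/2}.
\end{gathered}
\end{equation}
\end{theorem}

\begin{remark}
The rates in \cite[Theorem 1.2]{LZ2} are $t^{-1/4}$ and $t^{-1/2}$. The decay of $\nabla^2u$ and a time-independent bound on $\nabla\rho$ were left open in \cite[Remark 1.4]{LZ2}. For constant $d$, such a bound and exponential decay are proved in \cite{HXZ} under a smallness condition of product form.
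\end{remark}

Finally, the smallness has to be imposed at the critical level.

\begin{theorem}\label{thm3}
Assume \eqref{data} and \eqref{comp}, and suppose that $d_0:\R^3\cup\{\infty\}\to\mathbb S^2$ is not null-homotopic.
\begin{itemize}
\item[(i)] There is no global strong solution satisfying \eqref{unif}.
\item[(ii)] If $\rho_0\equiv0$, the lifespan of the strong solution is at most $C\|\nabla d_0\|_2^4$, with an absolute constant $C$.
\end{itemize}
For every $\bar\rho>0$ and $0\le s<\frac12$ there are such data, both with $\rho_0\equiv0$ and with $\sup\rho_0=\bar\rho$, for which $\rho_0\theta_0\equiv0$ and $\E_0+\|\rho_0\|_1+\|(u_0,\nabla d_0)\|_{H^s}$ is arbitrarily small.
\end{theorem}

\begin{remark}
Thus $\dot H^{1/2}$ cannot be replaced in \eqref{c1} by $H^s$ with $s<\frac12$, and the threshold in \cite[Theorem 1.1]{LZ2} cannot be made independent of the data. The use of a nontrivial homotopy class goes back to Chen--Ding \cite{CD} for the harmonic map flow, and to Huang--Lin--Liu--Wang \cite{HLLW} for incompressible liquid crystals. We do not know whether the lifespan is always finite when $\rho_0\not\equiv0$, nor whether $L^3$ may replace $\dot H^{1/2}$ in \eqref{c1}.
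\end{remark}

Section 2 contains the local theory and some elementary tools, and Section 3 the a priori estimates. The three theorems are proved in Sections 4, 5 and 6.

\section{Preliminaries}

We use the local existence result stated in \cite[Lemma 2.1]{LT} and \cite[Lemma 2.1]{XZ}, which rests on \cite{CK,FLN}.

\begin{lemma}\label{lloc}
Under \eqref{data} and \eqref{comp}, the problem \eqref{sys}--\eqref{ic} has a unique strong solution on some interval $[0,T_0]$. The time $T_0>0$ depends only on the coefficients, on $q$, and on an upper bound for
\[
\|\rho_0\|_{H^1\cap W^{1,q}}+\|(\nabla u_0,\nabla\theta_0)\|_{H^1}+\|\nabla d_0\|_{H^2}+\|(\sqrt{\rho_0}\theta_0,g_1,g_2)\|_2 .
\]
\end{lemma}

Let $T^*$ be the maximal existence time. Clearly $\rho\ge0$. Since $Q\ge0$, testing $\eqref{sys}_3$ with $\min\{\theta,0\}$ and applying Gronwall's inequality gives $\theta\ge0$. Here and below, integrations by parts are justified by a cut-off, because $\rho|u|\phi^2\in L^1$ for $\phi\in D_0^1$. Put $\nu=2\mu+\lambda$ and
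\begin{gather*}
F=\nu\divv u-p,\qquad\omega=\curl u,\qquad M=\big(\partial_id\cdot\partial_jd-\tfrac12|\nabla d|^2\delta_{ij}\big)_{ij},\qquad h=\Delta d+|\nabla d|^2d,\\
G=Q(\nabla u)+|h|^2-p\divv u,\qquad f=\nabla(|\nabla d|^2d-u\cdot\nabla d).
\end{gather*}
Because $|d|=1$, we have $|h|^2+|\nabla d|^4=|\Delta d|^2$ and $\divv M=\nabla d\cdot\Delta d=\nabla d\cdot h$. In particular $|M|\le C|\Delta d|$. The equations give
\begin{equation}\label{ell}
\begin{gathered}
\Delta F=\divv(\rho\dot u+\divv M),\qquad\mu\Delta\omega=\curl(\rho\dot u+\divv M),\\
\kappa\Delta\theta=c_v\rho\dot\theta-G,\qquad\nabla d_t-\nabla\Delta d=f,
\end{gathered}
\end{equation}
and $p\ge0$ gives
\begin{equation}\label{sign}
-\divv u\le-F/\nu.
\end{equation}
Testing $\eqref{sys}_2$ with $u$, $\eqref{sys}_4$ with $-h$, and $\eqref{sys}_3$ with $\theta$, and noting that $\mu+\lambda>0$, we find
\begin{gather}
\frac12\frac d{dt}\big(\|\sqrt\rho u\|_2^2+\|\nabla d\|_2^2\big)+\mu\|\nabla u\|_2^2+\|h\|_2^2\le\int p\divv u,\label{mech}\\
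c_v\frac d{dt}\|\sqrt\rho\theta\|_2^2+\kappa\|\nabla\theta\|_2^2\le C\|G\|_{6/5}^2.\label{heat}
\end{gather}

Write $\D\phi=\phi_t+\divv(u\phi)$, so that $\D(\rho\phi)=\rho\dot\phi$. The next standard fact justifies energy estimates for $\dot u$ and $\dot\theta$ in the class \eqref{class}.

\begin{lemma}\label{ltr}
Let $T<T^*$, $\phi\in L^2(0,T;D_0^1)$, $\sqrt\rho\phi\in L^\infty(0,T;L^2)$ and $\D(\rho\phi)=H\in L^2(0,T;(D_0^1)')$. Then $\|\sqrt\rho\phi\|_2^2$ has an absolutely continuous representative, with derivative $2\langle H,\phi\rangle$.
\end{lemma}
\begin{proof}
Since $\rho u\phi\in L^2(0,T;L^2)$, we have $(\rho\phi)_t\in L^2(0,T;(D_0^1)')$. For $\chi\in C_c^\infty(\R^3)$, mollification in time and $\rho_t\in C([0,T];L^2)$ give
\[
\frac d{dt}\int\chi\rho\phi^2=2\langle(\rho\phi)_t,\chi\phi\rangle-\int\chi\rho_t\phi^2=2\langle H,\chi\phi\rangle+\int\rho\phi^2u\cdot\nabla\chi.
\]
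Take $\chi=1$ near the origin, replace it by $\chi(\cdot/n)$, and let $n\to\infty$.
\end{proof}
We always work with this representative.

\begin{lemma}\label{lell}
If $\phi\in L^2$ and $\Delta\phi=\divv(\Psi_1+\Psi_2)$, then
\begin{equation}\label{bessel}
\|\phi\|_4\le C\big(\|\phi\|_2+\|\Psi_1\|_2+\|\Psi_2\|_{12/7}\big),\qquad\|\phi\|_\infty\le C\big(\|\phi\|_2+\|\Psi_1+\Psi_2\|_4\big).
\end{equation}
Moreover, for any $\phi$ and $0<\eta\le1$,
\begin{gather}
\big\||x|^{-2}*\phi\big\|_\infty\le C\|\phi\|_{L^2\cap L^4},\label{riesz}\\
\|\nabla^2\Delta^{-1}\phi\|_\infty\le C(q)\big(\eta^{1-3/q}\|\nabla\phi\|_q+(1+|\log\eta|)\|\phi\|_\infty+\|\phi\|_2\big).\label{log}
\end{gather}
\end{lemma}
\begin{proof}
For \eqref{bessel}, write $\phi=(1-\Delta)^{-1}(\phi-\divv(\Psi_1+\Psi_2))$ and use Sobolev's embeddings. H\"older's inequality gives \eqref{riesz}. For the classical bound \eqref{log}, split the singular integral at distances $\eta$ and $1$, and use Morrey's inequality in the inner part.
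\end{proof}

\section{A priori estimates}

Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $\mu,\lambda,R,c_v,\kappa$ and $\bar\rho$.

\subsection{Estimates without an upper bound for the density}

Set $\zeta=(\rho-\bar\rho)_+$, $\Omega=\Omega(t)=\{\rho>2\bar\rho\}$, and
\begin{align*}
a&\triangleq\|\nabla u\|_2+\|\nabla u\|_4+\|\nabla\theta\|_2+\|\nabla\theta\|_4+\|\nabla^2d\|_2+\|\nabla^3d\|_2+\|p\|_2,\\
X&\triangleq\|\nabla u\|_2^2+\|\nabla\theta\|_2^2+\|\nabla^2d\|_2^2+\|p\|_2^2,\\
Y&\triangleq\|\sqrt\rho\dot u\|_2^2+K\|\sqrt\rho\dot\theta\|_2^2+\|\nabla d_t\|_2^2,\\
Z&\triangleq\|\nabla\dot u\|_2^2+\|\nabla\dot\theta\|_2^2+\|\nabla^2d_t\|_2^2+\|\rho\dot\theta\|_2^2,\\
N&\triangleq a\big(\|\nabla u\|_4+\|\nabla d_t\|_2+a^2\big).
\end{align*}
The constant $K\ge1$ is fixed in Lemma \ref{ldiff}. Note that $X\le a^2$.

\begin{lemma}\label{lbasic}
At any time when $a\le1$ and $\|\zeta\|_{15}\le1$, we have
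\begin{gather}
\|\rho1_\Omega\|_{L^1\cap L^{15}}\le C\|\zeta\|_{15},\label{omega}\\
\|\rho\phi\|_{L^2\cap L^4}\le C\big(\|\sqrt\rho\phi\|_2+\|\nabla\phi\|_2\big)\qquad(\phi\in D_0^1),\label{rphi}\\
\|\rho\phi1_{\Omega^c}\|_2+\|\rho\phi1_\Omega\|_{12/7}\le C\|\sqrt\rho\phi\|_2,\label{split}\\
\|(u,\theta,\nabla d)\|_{L^6\cap L^\infty}+\|\nabla d_t\|_2\le Ca,\qquad\|p\|_6\le C\|\nabla\theta\|_{L^2\cap L^4},\label{lin}\\
\|f\|_2+\|G\|_{6/5}\le CaX^{1/2},\qquad\|G\|_{L^1\cap L^2}+\|\divv M\|_{L^2\cap L^6}+N\le Ca^2.\label{quad}
\end{gather}
\end{lemma}
\begin{proof}
On $\Omega$ we have $\zeta>\bar\rho$ and $\rho\le2\zeta$. Hence $\rho^m\le C\zeta^{15}$ there for $1\le m\le15$, which gives \eqref{omega}. To get \eqref{rphi} and \eqref{split}, use $\rho\le2\bar\rho$ on $\Omega^c$, and H\"older's inequality with $\rho1_\Omega\in L^3\cap L^{12}$ on $\Omega$. Sobolev's inequality bounds $u,\theta,\nabla d$, and $\|p\|_6\le C\|\theta\|_6+C\|\rho1_\Omega\|_6\|\theta\|_\infty$. Since $|\nabla d|^2\le|\Delta d|$,
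\[
\|f\|_2\le C\|(u,\nabla d)\|_\infty\|\nabla^2d\|_2+C\|\nabla u\|_3\|\nabla d\|_6\le Ca\|\nabla^2d\|_2 .
\]
Thus $\|\nabla d_t\|_2\le Ca$ by \eqref{ell}, and $N\le Ca^2$. The other bounds follow from $|G|\le C(|\nabla u|+p+|\nabla^2d|)^2$ and $|\divv M|\le C|\nabla d||\nabla^2d|$.
\end{proof}

\begin{lemma}\label{ldiff}
There are constants $K\ge1$ and $\delta_0\in(0,1)$ such that, almost everywhere on any time interval where $a\le\delta_0$ and $\|\zeta\|_{15}\le1$,
\begin{gather}
Y'+cZ\le CN^2+CY,\label{dY}\\
X'\le CX^{1/2}Z^{1/2}+CaN,\qquad Y\le CX^{1/2}Z^{1/2}+Ca^2X,\label{dX}\\
a^2\le C(X+Y),\qquad a^2+\|F\|_{L^2\cap L^\infty}^2\le C(X+Z).\label{rec}
\end{gather}
The term $CY$ in \eqref{dY} can be omitted when $\|\rho\|_3\le1$. If $\tau=t-t_0\ge0$ for a fixed $t_0$, and either $\tau\le1$ or $\|\rho\|_3\le1$, then
\begin{equation}\label{wt}
(\tau X+\tau^2Y)'+c\tau^2Z\le C\big(X+\tau aN+\tau^2N^2\big).
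\end{equation}
\end{lemma}
\begin{proof}
1. We have the commutation rules
\[
\D\partial_j\phi=\partial_j\D\phi-\divv(\phi\,\partial_ju)=\partial_j\dot\phi-\partial_ju\cdot\nabla\phi+\divv u\,\partial_j\phi .
\]
Used in succession, they show that $\D\partial_i\partial_j\phi-\partial_i\partial_j\dot\phi$ is the divergence of a field bounded by $C|\nabla u||\nabla\phi|$. Also $\D p=R\rho\dot\theta$. Applying $\D$ to $\eqref{sys}_2$ and $\eqref{sys}_3$, and $\partial_t$ to $\eqref{sys}_4$, we therefore obtain
\begin{align*}
\D(\rho\dot u)&=L\dot u-R\nabla(\rho\dot\theta)+\divv H_1,\\
c_v\D(\rho\dot\theta)&=\kappa\Delta\dot\theta+\divv H_2+H_3,\\
d_{tt}&=\Delta d_t-\dot u\cdot\nabla d+H_4,
\end{align*}
where
\begin{align*}
|H_1|&\le C\big(|\nabla u|^2+p|\nabla u|+|\nabla d||\nabla d_t|+|u||\nabla d||\nabla^2d|\big),\\
|H_2|&\le C\big(|\nabla u||\nabla\theta|+|u||h|^2\big),\\
|H_3|&\le C\big[(|\nabla u|+p)(|\nabla\dot u|+|\nabla u|^2)+|\nabla u||\rho\dot\theta|+|h||h_t|\big],\\
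H_4&=(u\cdot\nabla u)\cdot\nabla d-u\cdot\nabla d_t+(|\nabla d|^2d)_t .
\end{align*}
Here $h_t=\Delta d_t+(|\nabla d|^2d)_t$, and
\[
\|(|\nabla d|^2d)_t\|_2\le2\|\nabla d\|_\infty\|\nabla d_t\|_2+\|\nabla d\|_6^2\|d_t\|_6\le CN.
\]
By Lemma \ref{lbasic}, $\|(\nabla u,\nabla\theta,p,h)\|_{L^2\cap L^4}\le Ca$. H\"older's inequality now gives
\[
\|H_1\|_2+\|H_2\|_2+\|H_4\|_2\le CN,\qquad\|H_3\|_{6/5}\le Ca(Z^{1/2}+N),
\]
where each product in $H_3$ is estimated in $L^3\times L^2$. By Lemma \ref{ltr},
\begin{align}
\frac d{dt}\|\sqrt\rho\dot u\|_2^2+\mu\|\nabla\dot u\|_2^2&\le C\|\rho\dot\theta\|_2^2+CN^2,\label{U2}\\
c_v\frac d{dt}\|\sqrt\rho\dot\theta\|_2^2+\kappa\|\nabla\dot\theta\|_2^2&\le Ca^2Z+CN^2.\label{T2}
\end{align}
Next test the equation for $d_t$ with $-\Delta d_t$. An integration by parts yields
\[
\Big|\int(\dot u\cdot\nabla d)\cdot\Delta d_t\Big|\le C\big(\|\nabla\dot u\|_2\|\nabla d\|_\infty+\|\dot u\|_6\|\nabla^2d\|_3\big)\|\nabla d_t\|_2\le CN\|\nabla\dot u\|_2,
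\]
and so
\begin{equation}\label{D2}
\frac d{dt}\|\nabla d_t\|_2^2+\|\nabla^2d_t\|_2^2\le\frac\mu2\|\nabla\dot u\|_2^2+CN^2 .
\end{equation}
By \eqref{rphi}, $\|\rho\dot\theta\|_2^2\le C\|\nabla\dot\theta\|_2^2+C\|\sqrt\rho\dot\theta\|_2^2$, and the last term is not needed if $\|\rho\|_3\le1$. Add \eqref{U2}, \eqref{D2} and $K/c_v$ times \eqref{T2}. Choosing first $K$ large and then $\delta_0$ small, we obtain both forms of \eqref{dY}.

2. For $\phi=u$ or $\theta$,
\[
\frac d{dt}\|\nabla\phi\|_2^2\le2\int\nabla\phi\cdot\nabla\dot\phi+C\int|\nabla u||\nabla\phi|^2,\qquad
\frac d{dt}\|p\|_2^2=2R\int p\rho\dot\theta-\int p^2\divv u .
\]
The cubic terms are at most $C\|\nabla u\|_4a^2\le CaN$. Together with $\frac d{dt}\|\nabla^2d\|_2^2\le2\|\nabla^2d\|_2\|\nabla^2d_t\|_2$, this proves the first part of \eqref{dX}. For the second, test $\eqref{sys}_2$ with $\dot u$, $\eqref{sys}_3$ with $\dot\theta$, and the last equation in \eqref{ell} with $\nabla d_t$:
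\begin{align*}
\|\sqrt\rho\dot u\|_2^2&\le C\big(\|\nabla u\|_2+\|p\|_2+\|M\|_2\big)\|\nabla\dot u\|_2,\\
\|\sqrt\rho\dot\theta\|_2^2&\le C\big(\|\nabla\theta\|_2+\|G\|_{6/5}\big)\|\nabla\dot\theta\|_2,\\
\|\nabla d_t\|_2^2&\le2\|\nabla^2d\|_2\|\nabla^2d_t\|_2+\|f\|_2^2 .
\end{align*}
Then use \eqref{quad} and $|M|\le C|\Delta d|$. Inequality \eqref{wt} follows from \eqref{dY}, \eqref{dX} and Young's inequality, since $a^2X\le aN$.

3. Apply the first estimate in \eqref{bessel} to $F$, $\omega$ and $\nabla\theta$. By \eqref{ell}, \eqref{split} and \eqref{quad},
\[
\|F\|_4+\|\omega\|_4+\|\nabla\theta\|_4\le C(X+Y)^{1/2}+Ca^2 .
\]
The same bound holds for $\|\nabla^3d\|_2$ by \eqref{ell}, for $\|p\|_4$ by \eqref{lin}, and hence for $\|\nabla u\|_4\le C\|(F,\omega,p)\|_4$. Thus $a^2\le C(X+Y)$ if $\delta_0$ is small. The second estimate in \eqref{bessel} and \eqref{rphi} give $\|F\|_\infty\le C(X+Y+Z)^{1/2}+Ca^2$. As $Y\le C(X+Z)$ by \eqref{dX}, this proves \eqref{rec}.
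\end{proof}

By continuity, the first inequality in \eqref{rec} holds at every time of the interval.

\subsection{Scaling invariant estimates}

Let $A(t)$ be the value of $a+\|\zeta\|_{15}$ at time $1$ for the solution rescaled by \eqref{scal} with $r=\sqrt t$. Explicitly,
\begin{align*}
A(t)={}&t^{1/4}\big(\|\nabla u\|_2+\|p\|_2+\|\nabla^2d\|_2\big)+t^{5/8}\|\nabla u\|_4+t^{3/4}\big(\|\nabla\theta\|_2+\|\nabla^3d\|_2\big)\\
&+t^{9/8}\|\nabla\theta\|_4+t^{-1/10}\|\zeta\|_{15}.
\end{align*}
From now on $\delta\in(0,\delta_0/3]$ is small in terms of the coefficients and $\bar\rho$.

\begin{proposition}\label{prop}
Let $0<T\le1$ and $T<T^*$. If
\begin{equation}\label{H}
\sup_{0<r\le1}\E(r)\le\delta^3,\qquad\sup_{0<t\le T}A(t)\le\delta,
\end{equation}
then $\sup_{0<t\le T}A(t)\le\delta/2$.
\end{proposition}

The proof needs two lemmas. If \eqref{H} holds and $0<t\le T$, then the solution rescaled with $r=\sqrt t$ satisfies \eqref{H} with $T=1$. The words ``by scaling'' will mean that an estimate proved for $T=1$ is applied to these rescaled solutions. For example, Lemma \ref{lbasic} at time $1$ gives, by scaling,
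\begin{equation}\label{sc}
\|f(t)\|_2\le C\delta^2t^{-3/4},\qquad\|G(t)\|_1\le C\delta^2t^{-1/2},\qquad\|u(t)\|_\infty+\|\rho F(t)\|_3\le C\delta t^{-1/2}.
\end{equation}
For the last term we used $\|\rho F\|_3\le2\bar\rho\|F\|_3+\|\rho1_\Omega\|_{12}\|F\|_4$.

\begin{lemma}\label{llow}
If \eqref{H} holds with $T=1$, then
\begin{equation}\label{low}
\|\nabla^2d(t)\|_2^2+\|\sqrt\rho\theta(t)\|_2^2+\|p(t)\|_2^2\le C\delta^3t^{-1/2},\qquad0<t\le1.
\end{equation}
\end{lemma}
\begin{proof}
By scaling it suffices to treat $t=1$. As $\E(1)\le\delta^3$, there are $v,b\in D_0^1$ with
\begin{equation}\label{vb}
\|\sqrt{\rho_0}(u_0-v)\|_2^2+\|\nabla d_0-b\|_2^2+\|\nabla v\|_2^2+\|\nabla b\|_2^2+\int\rho_0\min\{\theta_0,\theta_0^2\}\le2\delta^3.
\end{equation}

1. Duhamel's formula for $\nabla d$ and \eqref{sc} give
\[
\|\nabla^2d(1)\|_2\le\|\nabla d_0-b\|_2+\|\nabla b\|_2+C\delta^2\int_0^1(1-t)^{-1/2}t^{-3/4}dt\le C\delta^{3/2}.
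\]

2. Let $k=\|\theta(1)\|_\infty\le C\delta\le1$ and $\Phi(z)=z^2-(z-k)_+^2$ for $z\ge0$. Then $\Phi$ is convex, $\Phi'(z)=2\min\{z,k\}$, and $\Phi(z)\le2\min\{z,z^2\}$. Testing $\eqref{sys}_3$ with $\Phi'(\theta)$ yields $c_v\frac d{dt}\int\rho\Phi(\theta)\le2k\|G\|_1$. By \eqref{sc} and \eqref{vb},
\[
\|\sqrt\rho\theta(1)\|_2^2=\int\rho\Phi(\theta)\Big|_{t=1}\le4\delta^3+Ck\delta^2\le C\delta^3 .
\]
Finally, at $t=1$, \eqref{omega} gives $\|p\|_2\le C\|\sqrt\rho\theta\|_2+Ck\|\rho1_\Omega\|_2\le C\delta^{3/2}$.
\end{proof}

\begin{lemma}\label{lhigh}
If \eqref{H} holds with $T=1$, then
\begin{equation}\label{high}
a(1)^2+Y(1)+\int_{3/4}^1\big(Z+\|F\|_{L^2\cap L^\infty}^2\big)dt\le C\delta^3 .
\end{equation}
\end{lemma}
\begin{proof}
1. With $v$ from \eqref{vb}, define the time-independent field $w=e^\Delta v$. Then $\|w-v\|_2+\|\nabla w\|_{L^2\cap L^\infty}\le C\|\nabla v\|_2$. Hence $\|\sqrt{\rho_0}(u_0-w)\|_2^2\le C\delta^3$ and, for $0\le t\le1$,
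\[
\|\sqrt\rho\nabla w\|_2^2\le2\bar\rho\|\nabla w\|_2^2+\|\rho1_\Omega\|_1\|\nabla w\|_\infty^2\le C\delta^3 .
\]
Here we used \eqref{omega}, which requires only $\|\zeta\|_{15}\le1$. The momentum equation reads
\[
\D\big(\rho(u-w)\big)=Lu-\nabla p-\divv M-\rho u\cdot\nabla w.
\]
Test it with $u-w$ and put $J=\|\sqrt\rho(u-w)\|_2^2$. By \eqref{sc} and \eqref{low},
\begin{align*}
J'+\mu\|\nabla u\|_2^2&\le C\big(\|\nabla w\|_2^2+\|p\|_2^2+\|\nabla^2d\|_2^2\big)+\|u\|_\infty\big(\|\sqrt\rho\nabla w\|_2^2+J\big)\\
&\le Ct^{-1/2}(\delta^3+J).
\end{align*}
Gronwall's inequality gives $\int_0^1\|\nabla u\|_2^2dt\le C\delta^3$.

2. On $[\frac12,1]$ we have $a\le3\delta\le\delta_0$, and so $\|G\|_{6/5}+N\le C\delta^2$. Integrating \eqref{heat} over this interval and using \eqref{low} and step 1, we find $\int_{1/2}^1X\,dt\le C\delta^3$. Now \eqref{wt} with $\tau=t-\frac12$ gives
\[
X(1)+Y(1)+\int_{3/4}^1Z\,dt\le C\delta^3,
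\]
and \eqref{high} follows from \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By \eqref{high} and scaling, for $0<t\le T$ all terms of $A(t)$ except the last are at most $C\delta^{3/2}$, and
\begin{equation}\label{Fint}
\int_{3t/4}^t\|F\|_\infty ds\le C\delta^{3/2},\qquad\int_{3t/4}^t\|F\|_{15}ds\le C\delta^{3/2}t^{1/10}.
\end{equation}
The continuity equation gives $\frac d{dt}\int\zeta^{15}=-\int(14\zeta^{15}+15\bar\rho\zeta^{14})\divv u$. By \eqref{sign},
\begin{equation}\label{dz}
\frac d{dt}\|\zeta\|_{15}\le C\|F\|_\infty\|\zeta\|_{15}+C\|F\|_{15}.
\end{equation}
Let $S=\sup_{0<t\le T}t^{-1/10}\|\zeta(t)\|_{15}$, which is finite by \eqref{H}. Integrating \eqref{dz} over $[3t/4,t]$, using \eqref{Fint}, and taking the supremum in $t$, we get
\[
S\le e^{C\delta^{3/2}}\big[(3/4)^{1/10}S+C\delta^{3/2}\big].
\]
For small $\delta$ the coefficient of $S$ on the right is at most $(3/4)^{1/20}$. Hence $S\le C\delta^{3/2}$, and $A(t)\le C\delta^{3/2}\le\delta/2$.
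\end{proof}

\begin{corollary}\label{cfirst}
Suppose that
\begin{equation}\label{norm}
\sup_{0<r\le1}\E(r)\le\delta^3,\qquad\ell_0\le2\delta^3.
\end{equation}
Then, for all $t\in(0,1]$ with $t<T^*$,
\[
A(t)\le\delta,\qquad\|\rho(t)\|_3\le C\delta,\qquad\|\sqrt\rho u(t)\|_2^2+\|\nabla d(t)\|_2^2\le C\delta^2.
\]
\end{corollary}
\begin{proof}
By \eqref{class}, $A$ is continuous on $(0,T^*)$ and $F\in L^2(0,T_0;L^2\cap L^\infty)$. Since $\zeta(0)=0$, \eqref{dz} shows that $\|\zeta(t)\|_{15}=O(t^{1/2})$. Hence $A(t)\to0$ as $t\to0$, and the first bound follows from Proposition \ref{prop} by continuity. Next, $\frac d{dt}\int\rho^3=-2\int\rho^3\divv u$, so \eqref{sign} and \eqref{sc} give $\frac d{dt}\|\rho\|_3\le C\|\rho F\|_3\le C\delta t^{-1/2}$. The right side of \eqref{mech} is at most $C\delta^2t^{-1/2}$. Integration in time gives the other two bounds.
\end{proof}

\subsection{Time-independent estimates}

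\begin{lemma}\label{llate}
Assume \eqref{norm} and $T^*>1$. Then, on $[1,T^*)$,
\begin{gather}
a^2+Y+\|\sqrt\rho\theta\|_2^2+\|\nabla d\|_2^2+\int_1^t(a^2+Z)\,ds\le C\delta^2,\label{late}\\
\|\rho(t)\|_{L^3\cap L^{15}}\le C\delta^{1/5},\qquad\|\rho(t)\|_\infty\le2\|\rho(1)\|_\infty.\label{laterho}
\end{gather}
\end{lemma}
\begin{proof}
By Corollary \ref{cfirst} and \eqref{omega}, we have $a(1)+\|\nabla d(1)\|_2\le C\delta$ and $\|\rho(1)\|_{L^3\cap L^{15}}\le C\delta^{1/5}$. By continuity it is enough to prove \eqref{late} and \eqref{laterho} on an interval $[1,T]$ on which
\[
a\le\delta^{1/2}\le\delta_0,\qquad\|\rho\|_{L^3\cap L^{15}}+\|\nabla d\|_2\le1 .
\]

1. On this interval $\|p\|_2\le C\|\nabla\theta\|_2$, $\|G\|_{6/5}\le Ca^2$, and
\[
\|\nabla^2d\|_2^2-\|h\|_2^2=\|\nabla d\|_4^4\le C\|\nabla d\|_2\|\nabla^2d\|_2^3\le Ca^3.
\]
By \eqref{mech} and \eqref{heat}, the function $V_0=\|\sqrt\rho u\|_2^2+\|\nabla d\|_2^2+K_1\|\sqrt\rho\theta\|_2^2$ therefore satisfies $V_0'+cX\le Ca^3$ for a large constant $K_1$. Lemma \ref{ldiff} gives $(X+Y)'+cZ\le CX+Ca^3$. So $V=K_2V_0+X+Y$, with $K_2$ large, satisfies
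\[
V'+c(X+Z)\le Ca^3\le C\delta^{1/2}(X+Z),
\]
by \eqref{rec}. The right side can be absorbed. Since $V(1)\le C\delta^2$ by Lemmas \ref{llow} and \ref{lhigh} and Corollary \ref{cfirst}, we obtain \eqref{late}.

2. Following \cite{De}, set $\psi=\Delta^{-1}\divv(\rho u)$. By \eqref{ell},
\[
F=\dot\psi-[u^i,\partial_i\partial_j\Delta^{-1}](\rho u^j)+\Delta^{-1}\divv\divv M.
\]
From \eqref{riesz} we get $\|\psi\|_\infty\le C\|\rho\|_{L^3\cap L^{12}}\|u\|_6\le Ca$ and $\|\Delta^{-1}\divv\divv M\|_\infty\le Ca^2$. Morrey's inequality bounds the commutator pointwise by
\[
C\int\frac{|u(x)-u(y)|}{|x-y|^3}\rho|u|(y)\,dy\le C\|\nabla u\|_4\|u\|_\infty\int\frac{\rho(y)\,dy}{|x-y|^{11/4}}\le Ca^2\|\rho\|_{L^3\cap L^{15}}.
\]
Along every particle path $\xi(s)$, \eqref{sign} and \eqref{late} thus give
\[
-\int_1^t\divv u(\xi(s),s)\,ds\le C\sup_{[1,t]}a+C\int_1^ta^2ds\le C\delta\le\log2 .
\]
Hence $\rho(\xi(t),t)\le2\rho(\xi(1),1)$. As the flow transports the measure $\rho\,dx$, it follows that $\|\rho(t)\|_m\le2\|\rho(1)\|_m$ for $m=3,15,\infty$. This proves \eqref{laterho}.
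\end{proof}

\subsection{The gradient of the density}

The next lemma is a version of the logarithmic Gronwall argument of Huang--Li--Xin \cite{HLX}. Its coefficient contains no additive constant, so it can be used on unbounded time intervals. Set
\[
y=e+\|\nabla\rho\|_2+\|\nabla\rho\|_q,\qquad g=\|\nabla\dot u\|_2+\|\nabla\theta\|_{H^1}+a^2 .
\]

\begin{lemma}\label{lgrad}
With a constant $C$ depending also on $q$ and on an upper bound for $\|\rho\|_{L^3\cap L^\infty}$,
\[
\|\nabla u\|_\infty\le Cg\log y,\qquad(\log\log y)'\le Cg .
\]
\end{lemma}
\begin{proof}
We have $\|\rho\dot u+\divv M\|_{L^2\cap L^6}+\|p\|_{L^2\cap L^\infty}\le Cg$ and $\|\nabla p\|_{L^2\cap L^q}\le C\|\nabla\theta\|_{H^1}y$. For $m=2,q$, elliptic regularity gives
\begin{equation}\label{d2u}
\|\nabla^2u\|_m\le C\big(\|\rho\dot u\|_m+\|\divv M\|_m+\|\nabla\theta\|_{H^1}y\big)\le Cgy.
\end{equation}
Write $\nabla u=\nabla L^{-1}(\rho\dot u+\divv M)+\nu^{-1}\nabla^2\Delta^{-1}p$. The kernel of $\nabla L^{-1}$ is bounded by $C|x|^{-2}$. Hence \eqref{riesz}, and \eqref{log} with $\eta^{1-3/q}=1/y$, give the first claim. Differentiating $\eqref{sys}_1$ in space, we then find
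\[
y'\le C\|\nabla u\|_\infty y+C\|\nabla^2u\|_{L^2\cap L^q}\le Cgy\log y.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Fix $\delta$ small enough for Section 3 and let $\varepsilon_0=\delta^3$. If $\ell_0>0$, rescale so that $\ell_0=2\varepsilon_0$. Then $\ell_0/r>\varepsilon_0$ for $r\le1$, so \eqref{small} implies \eqref{norm}. If $\ell_0=0$, then $\E(r)\equiv0$ and \eqref{norm} holds as well.

Fix $0<t_1<\min\{1,T^*\}$. For $t_1\le t\le1$, $t<T^*$, we use Corollary \ref{cfirst} and, by scaling, \eqref{low} and \eqref{high}. The interval $[t_1,t]$ is covered by a bounded number of intervals $[3s/4,s]$ with $t_1\le s\le t$. So $\int_{t_1}^t(Z+\|F\|_\infty)ds$ is bounded, and then $\|\rho(t)\|_\infty$ is bounded by \eqref{sign}. For $t\ge1$ we use Lemma \ref{llate}. Altogether,
\begin{equation}\label{all}
\sup_{t_1\le t<T^*}\big(\|\rho\|_{L^3\cap L^\infty}+a+Y+\|\sqrt\rho\theta\|_2+\|\nabla d\|_2\big)+\int_{t_1}^{T^*}(a^2+Z)\,dt<\infty .
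\end{equation}
By \eqref{ell}, $\|\nabla^2\theta\|_2$ is also bounded on $[t_1,T^*)$.

Suppose that $T^*<\infty$. Then $g\in L^1(t_1,T^*)$, and Lemma \ref{lgrad} bounds $y$ and $\int_{t_1}^{T^*}\|\nabla u\|_\infty dt$. Hence $\|\rho\|_{H^1\cap W^{1,q}}$ is bounded, and so is $\|\nabla^2u\|_2$, by the first inequality in \eqref{d2u}. At almost every $t\in(t_1,T^*)$ the solution satisfies \eqref{comp} with
\[
g_1=\sqrt\rho\dot u,\qquad g_2=\sqrt\rho\,(c_v\dot\theta+R\theta\divv u),
\]
and these functions are bounded in $L^2$. Lemma \ref{lloc}, applied at such a time close to $T^*$, extends the solution past $T^*$, a contradiction. Thus $T^*=\infty$, and \eqref{unif} follows from the bounds above and from \eqref{class} on $[0,t_1]$. Uniqueness is part of Lemma \ref{lloc}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
The left side of \eqref{c2}, which we call $\Gamma$, is at most a constant times that of \eqref{c1}. Let $v$ and $b$ be the parts of $u_0$ and $\nabla d_0$ with frequencies at most $1/r$. Summation over dyadic shells bounds the first integral in \eqref{Er} by $C\Gamma$. By the layer cake formula, the second is at most
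\[
\Gamma\int_0^{r^{-2}}2rk^{-1/2}dk+\Gamma\int_{r^{-2}}^\infty r^{-1}k^{-3/2}dk=6\Gamma.
\]
Thus $\sup_r\E(r)\le C\Gamma$. For \eqref{c3}, the choices $(v,b)=(0,0)$ and $(v,b)=(u_0,\nabla d_0)$ give $\E(r)\le C\E_0/r$ and $\E(r)\le r\mathbb D_0$. So the left side of \eqref{small} is at most $C(\min\{\E_0,\ell_0\}\mathbb D_0)^{1/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We keep the normalization \eqref{norm}, and constants may now depend on the solution. It suffices to consider large $t$. By Lemma \ref{llate}, Lemma \ref{ldiff} applies on $[1,\infty)$ with $\|\rho\|_3\le1$. Conservation of mass and \eqref{unif} bound $\rho$ in $L^1\cap L^\infty$. Hence
\begin{equation}\label{poin}
\|\sqrt\rho\phi\|_2+\|\rho\phi\|_6\le C\|\nabla\phi\|_2,\qquad\|\rho\phi\|_{L^1\cap L^2}\le C\|\sqrt\rho\phi\|_2\qquad(\phi\in D_0^1).
\end{equation}
The elliptic estimates for $\eqref{sys}_3$ and $\eqref{sys}_2$ then give
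\begin{gather}
\|\nabla\theta\|_{H^1}\le C\big(\|\sqrt\rho\dot\theta\|_2+\|G\|_{L^{6/5}\cap L^2}\big),\label{et}\\
\|\nabla u\|_m\le C\big(\|\sqrt\rho\dot u\|_2+\|\nabla\theta\|_2+\|M\|_m\big),\qquad m=2,4.\label{eu}
\end{gather}
Since $\|M\|_4\le Ca^2$, we deduce
\begin{equation}\label{N}
\|\nabla\theta\|_{H^1}+\|\nabla u\|_4\le C(Y^{1/2}+a^2),\qquad N^2\le Ca^2(Y+a^4).
\end{equation}

\textbf{Step 1. First decay estimates.} Let $\tau=t-t_2+1$ and $\Lambda=\tau X+\tau^2Y$ for $t\ge t_2\ge1$. Then $\tau a^2\le C\Lambda$ by \eqref{rec}. From \eqref{wt} and \eqref{N},
\[
\Lambda'+c\tau^2Z\le C(a^2+\tau^2N^2)\le C_1a^2(1+\Lambda)^2,
\]
with $C_1$ independent of $t_2$. By \eqref{late}, $\Lambda(t_2)\le1$, and we may choose $t_2$ so that $C_1\int_{t_2}^\infty a^2dt\le\frac14$. Integrating the derivative of $(1+\Lambda)^{-1}$ gives $\Lambda\le3$. Consequently
\begin{equation}\label{first}
a\le Ct^{-1/2},\qquad Y\le Ct^{-2},\qquad N\le Ct^{-3/2},\qquad\int_1^\infty t^2Z\,dt\le C .
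\end{equation}
With \eqref{ell} and \eqref{quad}, this proves the bounds for $d$ in \eqref{decay}. Moreover,
\[
\|M\|_2\le C\|\nabla d\|_2^{1/2}\|\nabla^2d\|_2^{3/2}\le Ct^{-3/4}.
\]
So \eqref{poin}, \eqref{eu} and \eqref{N} yield $\|\sqrt\rho u\|_2+\|(\nabla u,p)\|_{L^2\cap L^4}\le Ct^{-3/4}$.

\textbf{Step 2. The material derivatives and the temperature.} Let $W=\|\sqrt\rho\dot u\|_2^2+K_3\|\sqrt\rho\dot\theta\|_2^2$ with $K_3$ large. By \eqref{U2}, \eqref{T2}, \eqref{poin} and \eqref{first},
\[
W'+cW\le CN^2+Ca^2Z\le Ct^{-3}(1+t^2Z).
\]
Since $e^{-c(t-s)/2}s^{-3}\le Ct^{-3}$ for $1\le s\le t$, integration gives $W\le Ct^{-3}$. Interpolating between $\|\nabla^2d\|_2\le Ct^{-1/2}$ and $\|\nabla^2d\|_6\le Ct^{-1}$, we get $\|h\|_{L^{12/5}\cap L^4}\le Ct^{-5/8}$. Hence $\|G\|_{L^{6/5}\cap L^2}\le Ct^{-5/4}$, and \eqref{et} and \eqref{poin} give $\|\sqrt\rho\theta\|_2+\|\nabla\theta\|_{H^1}\le Ct^{-5/4}$.

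\textbf{Step 3. The density gradient and $\nabla^2u$.} By \eqref{first} and the Cauchy--Schwarz inequality, $\|\nabla\dot u\|_2\in L^1(1,\infty)$. Together with Step 2 and \eqref{late}, this gives $g\in L^1(1,\infty)$. Lemma \ref{lgrad} now proves \eqref{grad}. Finally,
\[
\|\divv M\|_2\le C\|\nabla^2d\|_2^{3/2}\|\nabla^3d\|_2^{1/2}\le Ct^{-5/4},
\]
so \eqref{d2u} yields $\|\nabla^2u\|_2\le Ct^{-5/4}$.\qed

\section{Proof of Theorem \ref{thm3}}

\textbf{Step 1. A lower bound for $h$.} We claim that there is an absolute constant $c_*>0$ such that
\begin{equation}\label{gap}
\|\nabla d\|_2\|h\|_2\ge c_*
\end{equation}
whenever $|d|=1$, $d-\mathbf 1\in D_0^1\cap D^2$, and $d$ is not null-homotopic. The proof combines the monotonicity computation and the averaging device familiar from the theory of harmonic maps (see \cite{SU,BN}).

Fix $x_0$ and $r>0$, and let $\xi(x)=(x-x_0)/\max\{r,|x-x_0|\}$, so that $|\xi|\le1$. In $B_r(x_0)$ we have $-M:\nabla\xi=|\nabla d|^2/(2r)$. Outside this ball, $-M:\nabla\xi=|\xi\cdot\nabla d|^2/|x-x_0|\ge0$. Since $M$ and $\divv M=\nabla d\cdot h$ are integrable,
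\[
\frac1{2r}\int_{B_r(x_0)}|\nabla d|^2\le\int\xi\cdot\divv M\le\|\nabla d\|_2\|h\|_2 .
\]
Let $\bar d_r(x_0)$ be the mean of $d$ over $B_r(x_0)$. By Poincar\'e's inequality,
\[
1-|\bar d_r(x_0)|^2=\frac1{|B_r|}\int_{B_r(x_0)}|d-\bar d_r(x_0)|^2\le C_0\|\nabla d\|_2\|h\|_2
\]
with an absolute constant $C_0$. If \eqref{gap} fails for $c_*=1/(2C_0)$, then $|\bar d_r|^2\ge\frac12$ everywhere, for every $r$. The map $r\mapsto\bar d_r-\mathbf 1$ is continuous into the space of continuous functions vanishing at infinity. It tends to $d-\mathbf 1$ as $r\to0$, and to $0$ as $r\to\infty$. Thus $\bar d_r/|\bar d_r|$ is a homotopy from $d$ to $\mathbf 1$, a contradiction.

\textbf{Step 2. Proof of (i) and (ii).} By \eqref{class}, $d(t)$ is continuous in $t$ in the uniform norm, so its homotopy class is constant. Hence \eqref{gap} holds on $[0,T^*)$. As $|h|\le|\Delta d|$, this is incompatible with \eqref{unif}, which proves (i). If $\rho_0\equiv0$, then $\rho\equiv0$ and $p\equiv0$, and \eqref{mech} gives
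\[
\frac d{dt}\|\nabla d\|_2^4\le-4\|\nabla d\|_2^2\|h\|_2^2\le-4c_*^2 .
\]
Therefore $T^*\le\|\nabla d_0\|_2^4/(4c_*^2)$.

\textbf{Step 3. Examples.} Let $d_0$ be a smooth map in the class of the Hopf fibration, equal to $\mathbf 1$ outside $B_1$. For the first example take $u_0=0$, $\theta_0=0$, and $\rho_0\in C_c^\infty$ with $0\le\rho_0\le\bar\rho$ and $\rho_0=\bar\rho$ on $B_1$. For the second take
\[
\rho_0=0,\qquad u_0=L^{-1}\divv M(d_0),\qquad\theta_0=(-\kappa\Delta)^{-1}\big(Q(\nabla u_0)+|h(d_0)|^2\big)\ge0 .
\]
Here $M(d_0)\in C_c^\infty$, so $u_0\in H^2$, and the source for $\theta_0$ lies in $L^{6/5}\cap L^2$. Both examples satisfy \eqref{data}, \eqref{comp} and $\rho_0\theta_0\equiv0$. The scaling \eqref{scal} preserves these properties and the homotopy class. It multiplies $\E_0$ by $r^{-1}$, the mass by $r^{-3}$, and $\|(u_0,\nabla d_0)\|_{\dot H^s}$ by $r^{s-1/2}$. Letting $r\to\infty$ completes the proof.\qed

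\end{document}
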